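\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Af{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\ay{\mathbf{i}}
\def\fa{\mathfrak{a}}
\def\fx{\mathfrak{X}}
\def\fy{\mathfrak{Y}}
\def\fz{\mathfrak{Z}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\E{\mathcal{E}}
\def\bG{\mathbf{\Gamma}}
\def\CH{\mathrm{CH}}
\def\AJ{\mathrm{AJ}}
\def\sm{\setminus}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Calabi--Yau regulators and the boundary of a cube}
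\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golyshev and Kerr constructed higher cycles of types $K_4$ and $K_2$ on two
hypergeometric families of Calabi--Yau threefolds, and expressed their
Beilinson regulators as determinants of explicit series. We give a short proof
of both results. The $K_2$-cycle is the boundary of an algebraic cube, placed
on one sheet of a double cover, and its regulator periods are the periods of a
single rational $3$-form. In both families Stokes' theorem gives the derivative
of the regulator, and monodromy gives the constants of integration.

The cycles extend to proper flat models over $\ZZ$ in all the cases originally
asserted. An appendix treats integrality in the stricter sense of regular
models. This holds at every parameter where the two determinants were matched
with $L$-values, but fails for the $K_2$-cycle at $t=4^{-k}$ with $k$ large.
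\end{abstract}
\maketitle

\section{Introduction}\label{S1}

A cycle which bounds has trivial regulator, but half of a boundary can be
interesting. This is already visible on curves. Put
\begin{equation}\label{ehg}
h(x):=x-x^{-1},\qquad g(x):=\frac{1-x}{1+x},
\end{equation}
and consider the elliptic curve $v(1-v)=\tau h(x)$. The divisor of $g(x)$
falls into two pieces of degree zero, one on $v=0$ and one on $v=1$. The first
piece is the residue of $(1-v)\dlog g$, a differential of the third kind. By
the classical reciprocity law, its Abel--Jacobi invariant can be read off from
the periods of this form.

The observation behind this note is that the same recipe, with three variables
$x_i$ in place of one, produces a class in $\CH^3(X,2)$ of a Calabi--Yau
threefold \emph{together with} its regulator. This leads to a short common
proof of the two main results of Golyshev and Kerr
\cite[Theorems A and B]{GK}.

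\subsection*{(i) Two families}
Write $t=\tau^2$, and let $Y_\tau\subset\Gm^4$ be the hypersurface
$\tau\phi=1$, where $\phi$ is one of
\begin{equation}\label{ephi}
\begin{aligned}
\phi_A&=h(x_0)\,h(x_1)h(x_2)h(x_3),
 &\qquad \fa&=(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\\
\phi_B&=(x_0+2+x_0^{-1})\,h(x_1)h(x_2)h(x_3),
 &\qquad \fa&=(\tfrac14,\tfrac12,\tfrac12,\tfrac34).
\end{aligned}
\end{equation}
In \S\ref{S3} we fix a smooth compactification $X_\tau$, whose $H^3$ contains
the hypergeometric Hodge structure with indices $(\fa,(1)^4)$. Regulator
volumes refer to this piece, and are defined up to $\QQ^\times$ by
\eqref{evol}. Remarks \ref{rA} and \ref{rB} carry the results over to the
particular models used in \cite{GK}. An \emph{integral model} of a variety over
$\QQ$ is a proper flat $\ZZ$-scheme with that generic fiber; as in
\cite[\S8]{GK}, it may be singular.

\subsection*{(ii) The $K_4$-classes}
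For $e\in\{0,\frac12\}$, expand about $s=0$ the series
\begin{equation}\label{ePsi}
\Psi_e(s):=\sum_{k\ge0}\binom{2k+2s}{k+s}^4\frac{t^{k+s+e}}{k+s+e}
=:\sum_{j\ge-1}\Psi_{e,j}(t)\,s^j .
\end{equation}

\begin{thmA}[cf.~\S\ref{S4}]
Let $\phi=\phi_A$ and $\tau=\sqrt t$.

\textup{(a)} For each $t\in(0,1/256)$ there are linearly independent classes
$\xi_t,\fz_t\in\CH^4(X_\tau,4)$ with regulator volume
\[
\frac1{4\pi^2}\det\begin{pmatrix}\Psi_{\frac12,0}(t)&\Psi_{\frac12,2}(t)\\
\Psi_{0,0}(t)&\Psi_{0,2}(t)\end{pmatrix}>0 .
\]

\textup{(b)} For $t\in\{4^{-5},4^{-6},4^{-7},4^{-8}\}$, both classes extend to
every integral model.
\end{thmA}

To write out the entries, put $G_k=\sum_{\ell=k+1}^{2k}\ell^{-1}$ and
$\tilde G_k=8G_k^2-2\sum_{\ell=1}^{2k}\ell^{-2}+\sum_{\ell=1}^k\ell^{-2}+\zeta(2)$.
The Taylor series of $\log\Gamma$ gives
$\binom{2k+2s}{k+s}^4=\binom{2k}k^4(1+8G_ks+4\tilde G_ks^2+\cdots)$, the next
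term for $k=0$ being $-8\zeta(3)s^3$. So a term of \eqref{ePsi} with
$m:=k+e>0$ contributes to $\Psi_{e,0}$ resp.\ $\Psi_{e,2}$ the quantities
\begin{equation}\label{eterms}
\binom{2k}k^4\frac{t^m}m\quad\text{resp.}\quad
\binom{2k}k^4t^m\left\{\frac{4\tilde G_km^2-8G_km+1}{m^3}
+\frac{8G_km-1}{m^2}\log t+\frac{\log^2t}{2m}\right\},
\end{equation}
while the term with $m=0$ contributes $\log t$ resp.\
$-8\zeta(3)+4\zeta(2)\log t+\frac16\log^3t$.\footnote{The generating series
\eqref{ePsi} are those of \cite[\S8]{GK}. The expansion printed there omits the
factor $\frac12$ in the last term of \eqref{eterms}, and in
\cite[Theorem A]{GK} one $\log^2t$ is also misprinted as $\log^3t$.}

\subsection*{(iii) The $K_2$-class}
Put $\bG(s):=\prod_{i=1}^4\Gamma(s)/\Gamma(s+\fa_i)$ and
\[
S_\alpha(z):=\sum_{k\ge0}(-1)^k\bG(k+\alpha)z^{-k},\qquad
R_\alpha(z):=\sum_{k\ge0}\frac{(-1)^k\bG(k+\alpha)}{k+\alpha-\frac12}z^{-k},
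\]
the term $k=0$ being left out of $R_{\frac12}$.\footnote{The signs $(-1)^k$ are
present in the computation in \cite[\S10.2]{GK}, but were dropped from the
statement of the theorem there.}

\begin{thmB}[cf.~\S\ref{S5}]
Let $\phi=\phi_B$, $\tau=\sqrt t$ and $z=2^{10}t$.

\textup{(a)} For each $t>2^{-10}$ there is a class $Z_t\in\CH^3(X_\tau,2)$ with
regulator volume
\[
\det\begin{pmatrix}
4(\log(4z)+4)-\frac{\sqrt2}\pi R_{\frac12}(z)&
\frac{4\sqrt2}{\pi\sqrt z}S_{\frac12}(z)\\[4pt]
-\frac1{4\pi}\bigl(z^{\frac14}R_{\frac14}(z)+z^{-\frac14}R_{\frac34}(z)\bigr)&
\frac1\pi\bigl(z^{-\frac14}S_{\frac14}(z)+z^{-\frac34}S_{\frac34}(z)\bigr)
\end{pmatrix}.
\]

\textup{(b)} The class $Z_t$ is defined for all $t>0$. It extends to an
integral model whenever $\tau\in\QQ$, and in particular for all $t=n^2/4^k$
with $n\in\ZZ_{>0}$, $k\in\ZZ$.
\end{thmB}

Beilinson's conjecture concerns the stricter notion of integrality given by
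\emph{regular} models. Appendix \ref{app} shows that the classes of
Theorem A(b) are integral in this sense, and that $Z_t$ is so for $t=n^2/4^k$
with $k\le6$. It also shows that this fails for $t=4^{-k}$ with $k\gg0$. Thus
Theorem B(b) would be false with the stricter notion.

\subsection*{What is simpler?}
In \cite{GK} the $K_2$-cycle is a cup product on a Hadamard product of two
elliptic surfaces, which has to be corrected on a singular fiber and then
lifted to a resolution. Its regulator is found from a product formula for
currents, whose proof is deferred to later work, and from a theorem on lifts of
normal functions (Theorem C there, resting on \cite{GKS}). Here these steps are
replaced by the identity $\partial^2=0$ and a partial fraction; see
Proposition \ref{pB}. Theorem C is neither used nor reproved. For Theorem A the
saving is smaller. The cycles are those of \cite{GK}, but we do without the
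unipotent extensions of \cite{BV,Ke} and without any initial value of the
regulator, and we add a proof that the determinant never vanishes.

Several ingredients are borrowed. Coordinate symbols on toric hypersurfaces and
the differential equation for their regulators are due to Doran and Kerr
\cite{DK}; see \cite{As} for related hypergeometric symbols, and \cite{Ke2} for
later work on hypergeometric normal functions. The involution in \S\ref{S4}
comes from \cite{BKSZ}, by way of \cite{GK}. Computing Abel--Jacobi classes on
the complement of a cycle is classical (cf.~\cite[\S9]{Ja}), and so is finding
Betti periods from a Mellin--Barnes integral (cf.~\cite{GM}). The use of
monodromy at infinity to isolate the real periods in \S\ref{S5} follows
\cite[\S10.2]{GK}.

\subsection*{Outline}
General facts about regulators are recalled in \S\ref{S2}, and the periods of
the two families are described in \S\ref{S3}. Theorems A and B are proved in
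\S\ref{S4} and \S\ref{S5}, which are independent of each other and of the
appendix.

\section{Background on higher cycles and regulators}\label{S2}

We work with Bloch's cubical complex, with rational coefficients. Let
$\square:=\PP^1\sm\{1\}$. A precycle of type $(p,r)$ on $X$ is a
codimension-$p$ cycle on $X\times\square^r$ which meets properly the faces,
where some coordinates are $0$ or $\infty$. The differential $\partial$ is the
alternating sum of the restrictions to facets, and a precycle with
$\partial W=0$ has a class in $\CH^p(X,r)$. The same definitions apply to
integral models. Our precycles come from the following remark: \emph{if
$Y\subset X$ is locally closed and $a\colon Y\to\square^r$ is finite, then the
graph of $a$ is closed in $X\times\square^r$}, being proper over $\square^r$.

\subsection{Abel--Jacobi maps}
Let $X$ be smooth over $\CC$, and $W$ a precycle of type $(p,r)$ in good
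position with respect to the negative real axes in $\square^r$.\footnote{This
is automatic if $W$ has dimension $r$ and finite fibers over $\square^r$, which
is the only case in which we use the currents. Signs which depend on
conventions can be absorbed into the cycles.} The construction of
\cite{KLM,KL} attaches to $W$ a chain $\mathsf T_W$ with coefficients in
$\QQ(p)=(2\pi\ay)^p\QQ$, a current $\Omega_W\in F^p$, and a current
$\mathsf R_W$, with the following properties.
\begin{itemize}[leftmargin=0.6cm]
\item All three are supported on the closure of the image of $W$ in $X$, and
$d\Omega_W=\Omega_{\partial W}$.
\item If $W$ is the graph of $(a_1,\dots,a_p)$ on a dense open set, then
$\Omega_W=\bigwedge_i\dlog a_i$.
\item If $\partial W=0$, then $d\mathsf R_W=\Omega_W-\mathsf T_W$, and the
triple represents the Deligne class of $W$. If moreover $X$ is projective and
$\Omega_W=d\eta$ for a current $\eta\in F^p$, then $\mathsf T_W=d\beta$ for a
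$\QQ(p)$-chain $\beta$, and
\begin{equation}\label{eAJ}
\AJ(W)=[\mathsf R_W-\eta+\beta]\in
H^{2p-r-1}(X,\CC)\big/\bigl(F^p+H^{2p-r-1}(X,\QQ(p))\bigr).
\end{equation}
\end{itemize}

Now let $X$ be a projective threefold and $(p,r)=(4,4)$ or $(3,2)$. Pairing a
representative of $\AJ(W)$ with $\gamma\in H_3(X,\QQ)$ gives a \emph{regulator
period} $\rho_\gamma=\rho_\gamma(W)\in\CC/\QQ(p)$. For $p=4$ it does not depend
on the representative. If $W$ is a cycle of type $(4,4)$ on the total space of
a smooth projective family of threefolds over a curve, the fiberwise periods
vary holomorphically, and Stokes' theorem applied to
$d\mathsf R_W=\Omega_W-\mathsf T_W$ gives the usual formula
(cf.~\cite[Cor.~4.1]{DK})
\begin{equation}\label{eStokes}
d\rho_\gamma=\int_\gamma\Omega_W\qquad\text{(integration along the fibers).}
\end{equation}

\subsection{Regulator volumes}
Suppose $X$ is real, with real holomorphic $3$-form $\omega$, and let
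$M\subset H^3(X,\QQ)$ be a summand with Hodge numbers $(1,1,1,1)$ containing
$\omega$ and stable under complex conjugation on $X(\CC)$. Write $V^\pm$ for
the eigenspaces of conjugation on the dual summand $V\subset H_3(X,\QQ)$, and
$\Pi_\gamma:=\int_\gamma\omega$. Beilinson's regulator volumes for $p=4$ and
$p=3$, normalized as in \cite[\S6.1]{GK}, are
\begin{equation}\label{evol}
(2\pi\ay)^{-6}\det\bigl(\ay\,\mathrm{Im}\,\rho_{\gamma_i}(W_j)\bigr)_{i,j=1,2}
\qquad\text{and}\qquad
(2\pi\ay)^{-4}\det\bigl(\mathrm{Re}\,\rho_{\delta_i}(W),\ \Pi_{\delta_i}\bigr)_{i=1,2},
\end{equation}
where $\{\gamma_i\}$ is a basis of $V^-$ and $\{\delta_i\}$ a basis of $V^+$.
Changing the representative of $\AJ(W)$ by a multiple of $\omega$ does not
affect the second determinant.

\subsection{Constants of integration}
Suppose that $\rho_\gamma\in\CC/\QQ(p)$ depends only on a point of the base and
(linearly) on a class $\gamma$ in its fiber, and varies holomorphically. Let
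$T$ denote both monodromy and analytic continuation along a loop in the base.

\begin{lem}\label{lT}
If $f$ is any local primitive of $d\rho_\gamma$, then
$\rho_{(T-1)\gamma}\equiv(T-1)f$ modulo $\QQ(p)$.
\end{lem}
\begin{proof}
We have $\rho_{T\gamma}\equiv T\rho_\gamma$, and $T-1$ kills the constant
$\rho_\gamma-f$.
\end{proof}

\section{The two hypergeometric families}\label{S3}

No cycles appear in this section. Its contents are standard, and we include
proofs to have them in the exact form needed. Let $\phi$ be either polynomial
in \eqref{ephi}. Its nonzero critical values are $\pm16$ resp.\ $\pm32\ay$, so
the $Y_\tau$ form a smooth family $\Y$ over the open set $U\subset\Gm$ where
$2^8t\ne1$ resp.\ $2^{10}t\ne-1$.

\subsection{Smooth models}
Let $\bar\Y\subset(\PP^1)^4\times U$ be the closure of $\Y$. Let $\X\to\bar\Y$
be its functorial resolution \cite[Thm.~3.36]{Ko}; this is projective, is an
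isomorphism over the smooth locus, and commutes with smooth morphisms. Denote
the fibers over $U$ by $\bar Y_\tau$ and $X_\tau$. Define a relative $3$-form
$\omega$ by
\[
\Omega:=\dlog x_0\wedge\dots\wedge\dlog x_3=\dlog\tau\wedge\omega .
\]

\begin{lem}\label{lX}
The family $\X\to U$ is smooth, and the pair $(\X,\Y)$ is a fiber bundle over
$U(\CC)$. The form $\omega$ is holomorphic on $X_\tau$ and spans
$H^{3,0}(X_\tau)$.
\end{lem}
\begin{proof}
At a point of $\bar\Y\sm\Y$, one of the four factors $f(x_i)$ of $\phi$ has a
simple pole. Using $1/(\tau f(x_i))$ as a local coordinate in place of $x_i$
removes $\tau$ from the equation. So $(\bar\Y,\Y)$ is \'etale-locally a product
with $U$, and hence so is $(\X,\Y)$. With properness, this gives the first
sentence.

Let $E\subset\X\sm\Y$ be a prime divisor, with local equation $\varpi$. One
factor of $\phi$ has a pole along $E$. Since $\phi=1/\tau$ is a unit, another
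factor vanishes there, so some $x_j$ equals $\pm1$ on $E$. At the generic point
of $E$ we then have $\dlog x_j\in\varpi\,\Omega^1(\log E)$, so $\Omega$ has no
pole. Finally, $\bar Y_\tau$ has degree $(2,2,2,2)$, hence trivial dualizing
sheaf, and so $h^{3,0}(X_\tau)\le1$.
\end{proof}

\subsection{Periods}
For small $\tau$ and $|x_1|=|x_2|=|x_3|=1$, the equation of $\bar Y_\tau$ has
exactly one root $x_0$ in the unit disk, and it is simple. These roots sweep
out a $3$-torus in $X_\tau$. Since $\omega=\Res\frac{\Omega}{1-\tau\phi}$, its
period is $(2\pi\ay)^3\sum_n[\phi^n]_0\tau^n$, where $[\,\cdot\,]_0$ is the
constant term. With $F(y):={}_4F_3(\fa;1,1,1;y)$, the sum is
\begin{equation}\label{etorus}
\sum_{k\ge0}\binom{2k}k^4t^k=F(2^8t)\quad\text{resp.}\quad
\sum_{k\ge0}(-1)^k\binom{4k}{2k}\binom{2k}k^3t^k=F(-2^{10}t).
\end{equation}
Call $\Pi_\gamma$, for $\gamma\in H_3(X_\tau,\QQ)$, a \emph{rational period}.
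The automorphism $(\tau,x_1)\mapsto(-\tau,-x_1)$ of $\X$ fixes $\omega$. Hence
rational periods stay rational under continuation along loops in $t$, and not
only along loops in $\tau$.

\begin{prop}\label{pM}
The variation $H^3(X_\tau,\QQ)$ has a canonical summand $M$, with Hodge numbers
$(1,1,1,1)$ and containing $\omega$, whose dual $V\subset H_3(X_\tau,\QQ)$
satisfies:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.9cm]
\item $\gamma\mapsto\Pi_\gamma$ identifies $V$ with the rational periods, and
$V_\CC$ with the solutions of the hypergeometric equation of \eqref{etorus};
\item every class in $V$ is represented by a cycle in $Y_\tau$;
\item over a real interval in $U$, a class $\gamma\in V$ lies in $V^+$ resp.\
$V^-$ exactly when the function $\Pi_\gamma$ is real resp.\ imaginary.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Prop.~1.13]{De}, $H^3(X_\tau,\CC)$ is a direct sum of complex
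subvariations which are irreducible as local systems. As $h^{3,0}=1$, the form
$\omega$ lies in one of them, say $M_\CC$. So the complex span of the periods
of $\omega$ is an irreducible local system, dual to $M_\CC$. It descends to the
$t$-line and contains \eqref{etorus}. Since no $\fa_i$ is an integer, the
hypergeometric local system is also irreducible \cite[Prop.~3.3]{BH}, and the
two coincide.

In particular $M_\CC$ has rank $4$, and the logarithm $N$ of its monodromy at
$0$ satisfies $N^3\ne0$. By the theory of limit mixed Hodge structures
\cite{Sm}, $N^3$ has rank at most $h^{3,0}=1$ on all of $H^3$. So $M_\CC$ is
the only irreducible constituent with $N^3\ne0$. It therefore has a unique
complement, is defined over $\QQ$, is stable under conjugation on $\X(\CC)$,
and corresponds to $V_\CC$ under Poincar\'e duality. Its limit has weights
$0,2,4,6$, which gives the Hodge numbers. This proves (a), and (c) follows
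because conjugating $\gamma$ conjugates $\Pi_\gamma$.

Restriction to the surface $X_\tau\sm Y_\tau$ is a map of local systems which
kills $\omega\in F^3$, and hence kills $M$. So $M$ comes from
$H^3_c(Y_\tau)\cong H_3(Y_\tau)$, which is (b).
\end{proof}

\subsection{The Mellin--Barnes formula}
For $|\arg z|<\pi$, Barnes' integral \cite[16.5.1]{NIST} reads
\[
F(-z)=\frac1{2\pi\ay}\int_{\mathrm{Re}\,s=\frac18}
\frac{\Gamma(s)}{\Gamma(1-s)^3}\prod_i\frac{\Gamma(\fa_i-s)}{\Gamma(\fa_i)}\,
z^{-s}\,ds .
\]
Apply the reflection formula, noting that $\{1-\fa_i\}=\{\fa_i\}$. Since
$\bG(s)=O(|s|^{-2})$ in the right half-plane, for $|z|>1$ we may move the
contour to the right and obtain
\begin{equation}\label{eMB}
F(-z)=-\frac\pi{\prod_i\Gamma(\fa_i)}\sum_{\mathrm{Re}\,s>0}\Res\left(
\frac{\sin^3\pi s}{\prod_i\sin\pi(\fa_i-s)}\,\bG(s)z^{-s}\right).
\end{equation}

We shall also need two identities between the functions \eqref{ehg}, valid by
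direct substitution:
\begin{equation}\label{eid}
h(x)\,h(g(x))=4,\qquad \dlog g(x)^2=\frac4{h(x)}\dlog x .
\end{equation}
The involution $g$ exchanges $\{0,\infty\}$ with $\{\pm1\}$. On
$C:=\PP^1\sm\{x^2=1\}$ the function $q(x):=1/h(x)=x/(x^2-1)$ is regular, with
zeros $0$ and $\infty$, and squaring is a finite flat map $C\to\square$. These
statements about $C$ hold over $\ZZ$.

\section{Two graphs: the regulator for $K_4$}\label{S4}

Take $\phi=\phi_A$, so that $Y_\tau=\{q(x_0)\cdots q(x_3)=\tau\}$ is closed in
$C^4$. By \eqref{eid}, applying $g$ to all four coordinates gives an
isomorphism $\iota\colon Y_\tau\to Y_{1/(256\tau)}$, with
$\iota^*\Omega=16\tau\Omega$ and $\iota^*\omega=-16\tau\omega$.

\subsection{Cycles}
The map $(x_0^2,\dots,x_3^2)\colon Y_\tau\to\square^4$ is finite. Its image
satisfies
\begin{equation}\label{efaces}
\tau^{-2}\prod_{i=0}^3\frac{a_i}{(a_i-1)^2}=1 ,
\end{equation}
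and therefore misses every face. So its graph is a higher Chow cycle on
$X_\tau$, which we call $8\xi_t$. In the same way, let $128\fz_t$ be the graph
of $(g(x_0)^2,\dots,g(x_3)^2)$. It satisfies \eqref{efaces} with $256\tau$ in
place of $\tau^{-1}$.

\begin{proof}[Proof of Theorem \textup{A(b)}]
For $\tau=2^{-5},\dots,2^{-8}$, both $\tau^{-1}$ and $256\tau$ are integers. So
for any integral model $\fx$, the closure of each graph in
$\fx\times\square^4$ still satisfies its equation \eqref{efaces}, and still
misses every face.
\end{proof}

Both graphs are defined on the total space $\X$, where
$\Omega_\xi=2\Omega$ and $\Omega_\fz=2\tau\Omega$. By \eqref{eStokes},
\begin{equation}\label{eODEA}
d\rho_\gamma(\xi_t)=\Pi_\gamma\,\frac{dt}t,\qquad
d\rho_\gamma(\fz_t)=\sqrt t\,\Pi_\gamma\,\frac{dt}t .
\end{equation}

\subsection{Regulator periods}
Let $0<t<2^{-8}$. Put $c(s):=\binom{2s}s^4$ and
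\[
E(s):=\sum_{k\ge0}c(k+s)t^{k+s},\qquad
\Pi_j:=(2\pi\ay)^{3-j}[s^j]E(s)\quad(0\le j\le3).
\]
The loop $T$ around $\tau=0$ multiplies $E(s)$, $\Psi_0(s)$ and
$\Psi_{\frac12}(s)$ by $e^{4\pi\ay s}$. In particular,
\begin{equation}\label{eTPi}
(T-1)\Pi_j=\sum_{m=1}^j\frac{2^m}{m!}\Pi_{j-m}.
\end{equation}

\begin{prop}\label{pA}
There is a basis $\gamma_0,\dots,\gamma_3$ of $V$ with periods
$\Pi_0,\dots,\Pi_3$. For $j\le2$ we have, modulo $\QQ(4)$,
\[
\rho_{\gamma_j}(\xi_t)\equiv(2\pi\ay)^{3-j}\Psi_{0,j},\qquad
\rho_{\gamma_j}(\fz_t)\equiv(2\pi\ay)^{3-j}\Psi_{\frac12,j}.
\]
\end{prop}
\begin{proof}
Transporting the torus by $\iota$ shows that any branch of
$(2\pi\ay)^3\tau^{-1}F(\frac1{256t})$ is a rational period. Evaluate it by
\eqref{eMB} with $z=e^{-\pi\ay}/(256t)$. The poles are at $k+\frac12$, and
$\bG(s+\frac12)=\pi^2\,256^{-s}c(s)$ by the duplication formula. The result is
\[
-128\pi^4\Res_{s=0}\frac{e^{\pi\ay s}\cos^3\pi s}{\sin^4\pi s}E(s)
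\ \in\ -128\,\Pi_3+\QQ\Pi_2+\QQ\Pi_1+\QQ\Pi_0 ,
\]
because $e^{\pi\ay s}\cos^3(\pi s)(\pi s/\sin\pi s)^4$ is a power series in
$2\pi\ay s$ with rational coefficients and constant term $1$. Applying $T-1$
repeatedly and using \eqref{eTPi}, we see that every $\Pi_j$ is a rational
period.

Let $e=0$ for $\xi_t$ and $e=\frac12$ for $\fz_t$, and put
$f_j:=(2\pi\ay)^{3-j}\Psi_{e,j}$. By \eqref{eODEA}, $f_j$ is a primitive of
$d\rho_{\gamma_j}$ for $0\le j\le 3$. Since $f_{-1}$ is $(2\pi\ay)^4$ or $0$,
the $f_j$ satisfy \eqref{eTPi} modulo $\QQ(4)$. Lemma \ref{lT}, applied in turn
to $\gamma_1,\gamma_2,\gamma_3$, now gives $\rho_{\gamma_j}\equiv f_j$ for
$j=0,1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{A(a)}]
The periods $\Pi_0,\Pi_2$ are imaginary and $\Pi_1,\Pi_3$ are real, so
$\gamma_0,\gamma_2$ is a basis of $V^-$. Substituting Proposition \ref{pA} into
\eqref{evol} gives the stated volume. Linear independence will follow once we
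show that it is positive.

The function $\binom{2s}s=\frac1\pi\int_0^\pi|2\cos u|^{2s}du$ is log-convex.
Hence each term of \eqref{ePsi} with $k+e>0$ is log-convex near $s=0$, and
contributes nonnegatively to $\Psi_{e,2}$. Also
$\sum_{k\ge1}c(k)t^k\le\sum_{k\ge1}(\pi k)^{-2}<1$. Put $L:=-\log t>5$. Reading
off the terms with $k=0$, we get
\begin{align*}
0<\Psi_{\frac12,0}&<3\sqrt t, & \Psi_{\frac12,2}&>\sqrt t\,(L^2+4L+21),\\
-\Psi_{0,0}&>L-1, & \Psi_{0,2}&>-(\tfrac16L^3+7L+10).
\end{align*}
Therefore
$\Psi_{\frac12,0}\Psi_{0,2}-\Psi_{\frac12,2}\Psi_{0,0}
>\sqrt t\,(\tfrac12L^3+3L^2-4L-51)>0$.
\end{proof}

\begin{rem}\label{rA}
Theorem A of \cite{GK} is stated on the singular threefold
$t\prod(u_i+1)^2/u_i=1$ in $(\PP^1)^4$, onto which $X_\tau$ maps by
$u_i=-x_i^2$. On $Y_\tau$ this map is the free quotient by the eight even sign
changes. These fix $\omega$, and so act trivially on $V$. Represent
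$\gamma\in V$ by a cycle in $Y_\tau$. Then the push-forwards of $\xi_t,\fz_t$
have regulator periods $8\rho_\gamma$ over the image of $\gamma$, so (a) holds
downstairs. So does (b), since \eqref{efaces} involves only the coordinates of
$\square^4$.
\end{rem}

\section{Half a boundary: the regulator for $K_2$}\label{S5}

Take $\phi=\phi_B$, and use the coordinates $v:=x_0/(1+x_0)$ and $g_i:=g(x_i)$
for $i=1,2,3$. The equation becomes $v(1-v)=\tau h(x_1)h(x_2)h(x_3)$. By
\eqref{eid}, the part of $\bar Y_\tau$ where $x_1,x_2,x_3\in\Gm$ is the double
cover of $C^3$ given by
\begin{equation}\label{eYplus}
Y_\tau^+=\{v(1-v)=64\tau\,q(g_1)q(g_2)q(g_3)\}\subset\Af^1\times C^3 .
\end{equation}
It is smooth, since its ramification locus $v=\frac12$ lies in $Y_\tau$. So it
is an open subset of $X_\tau$.

\subsection{The cycle and its regulator}
Think of $C^3$ as a cube, whose boundary $\partial C^3$ consists of the six
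faces $g_i\in\{0,\infty\}$. Over $\partial C^3$ the cover \eqref{eYplus} splits
into two disjoint sheets, $v=0$ and $v=1$.

The map $(g_1^2,g_2^2,g_3^2)\colon Y_\tau^+\to\square^3$ is finite and flat, so
its graph $\Lambda$ is a precycle of type $(3,3)$ on $X_\tau$. Its boundary
lies over $\partial C^3$, and splits accordingly as
\[
\partial\Lambda=Z+Z',\qquad Z\text{ on }\{v=0\},\quad Z'\text{ on }\{v=1\}.
\]
Since $\partial^2\Lambda=0$ and the sheets are disjoint, $\partial Z=0$. We set
$Z_t:=\frac14Z\in\CH^3(X_\tau,2)$, and write
\[
\theta:=\Omega_\Lambda=\dlog g_1^2\wedge\dlog g_2^2\wedge\dlog g_3^2 .
\]

\begin{prop}\label{pB}
There is a representative of $\AJ(Z)$ whose period over each $3$-cycle $\gamma$
in $Y_\tau$ is $\int_\gamma(v-1)\theta$ modulo $\QQ(3)$. With this choice, and
$z=2^{10}t$, $\sqrt z=32\tau$,
\begin{equation}\label{eODEB}
d\rho_\gamma(Z)=\sqrt z\,\Pi_\gamma\,\frac{dz}z\qquad(\gamma\in V).
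\end{equation}
\end{prop}
\begin{proof}
Write $\sigma=\dlog x_1\wedge\dlog x_2\wedge\dlog x_3$. From \eqref{eid} and the
equation of $\Y$ we have
\begin{equation}\label{eforms}
\theta=\frac{64\tau\,\sigma}{v(1-v)},\qquad
\Omega=\frac{dv\wedge\sigma}{v(1-v)},\qquad
\omega=\frac\sigma{1-2v}.
\end{equation}
So on $X_\tau$ the two summands of $\theta=(1-v)\theta+v\theta$ are
\[
\eta:=(1-v)\theta=64\tau\Bigl(\frac1v-2\Bigr)\omega,\qquad
v\theta=64\tau\Bigl(2-\frac1{1-v}\Bigr)\omega .
\]
Recall that $\omega$ is holomorphic and that $v\colon X_\tau\to\PP^1$ is a
morphism. Hence $\eta$ is holomorphic away from $D:=v^{-1}(0)$, while near $D$
it differs from $\theta$ by a holomorphic form. As currents we have
$d\theta=\Omega_Z+\Omega_{Z'}$, with $\Omega_Z$ supported on $D$ and
$\Omega_{Z'}$ away from it. Therefore $d\eta=\Omega_Z$, and we may use this
$\eta$ in \eqref{eAJ}. On $Y_\tau\subset X_\tau\sm D$, the current
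$\mathsf R_Z$ vanishes and $\beta$ is closed with periods in $\QQ(3)$. This
proves the first claim.

On the total space $\Y$, \eqref{eforms} gives
\[
d\bigl((v-1)\theta\bigr)=dv\wedge\theta=64\tau\,\Omega
=\sqrt z\,\frac{dz}z\wedge\omega .
\]
So \eqref{eODEB} follows from Stokes' theorem and Proposition \ref{pM}(b).
\end{proof}

\subsection{Evaluating the determinant}
For $z>1$, put
\[
P(s):=\sum_{k\ge0}(-1)^k\bG(k+s)z^{-k-s},\qquad
Q(s):=\sum_{k\ge0}\frac{(-1)^k\bG(k+s)}{k+s-\frac12}z^{\frac12-k-s},
\]
so that $-Q(s)$ is a primitive of $\sqrt z\,P(s)\frac{dz}z$. We have
$P(\alpha)=z^{-\alpha}S_\alpha$, and $Q(\alpha)=z^{\frac12-\alpha}R_\alpha$ for
$\alpha=\frac14,\frac34$. The duplication formula gives
$\bG(\frac12)=2\sqrt2\pi$ and $(\bG'/\bG)(\frac12)=-\log4-4$. Thus
\begin{equation}\label{eQ}
Q(\tfrac12+\epsilon)=\frac{2\sqrt2\pi}\epsilon+Q_0+Q_1\epsilon+\cdots,\qquad
Q_0=R_{\frac12}-2\sqrt2\pi(\log(4z)+4).
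\end{equation}

\begin{proof}[Proof of Theorem \textup{B(a)}]
In \eqref{eMB} we now have $\prod\Gamma(\fa_i)=\sqrt2\pi^2$ and
$\prod\sin\pi(\fa_i-s)=\frac12\cos^2\pi s\cos2\pi s$. There are simple poles at
$k+\frac14$ and $k+\frac34$, and double poles at $k+\frac12$. Summing the
residues, with $P'=\partial P/\partial s$, we obtain the rational period
\begin{equation}\label{eper}
-(2\pi\ay)^3F(-z)=4\pi\ay\bigl(P(\tfrac14)-P(\tfrac34)\bigr)
+8\sqrt2\,\ay\,P'(\tfrac12).
\end{equation}
The continuation $H\colon\log z\mapsto\log z+2\pi\ay$ preserves rational
periods, and multiplies $P(s)$ by $e^{-2\pi\ay s}$. The two summands of
\eqref{eper} are killed by the coprime polynomials $H^2+1$ and $(H+1)^2$, so
each is a rational period. Let $T=H^2$, which is a loop in $\tau$ and
multiplies both $P(s)$ and $Q(s)$ by $e^{-4\pi\ay s}$. Applying $T-1$ to the
second summand and $H$ to the first, we get a basis
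$\delta_1,\delta_1',\delta_2,\delta_2'$ of $V$ with
\begin{align*}
\Pi_{\delta_1'}&=\sqrt2\,\ay\,P'(\tfrac12),&
\Pi_{\delta_1}&=(T-1)\Pi_{\delta_1'}=4\sqrt2\pi P(\tfrac12),\\
\Pi_{\delta_2'}&=\pi\ay\bigl(P(\tfrac14)-P(\tfrac34)\bigr),&
\Pi_{\delta_2}&=H\Pi_{\delta_2'}=\pi\bigl(P(\tfrac14)+P(\tfrac34)\bigr).
\end{align*}
By Proposition \ref{pM}(c), $\delta_1,\delta_2$ is a basis of $V^+$.

By \eqref{eODEB}, $-\sqrt2\,\ay\,Q_1$ is a primitive of
$d\rho_{\delta_1'}(Z)$. So Lemma \ref{lT} and \eqref{eQ} give
\begin{equation}\label{erho1}
\rho_{\delta_1}(Z)\equiv-\sqrt2\,\ay\,(T-1)Q_1
=-4\sqrt2\pi Q_0-4(2\pi\ay)^3\equiv-4\sqrt2\pi Q_0 .
\end{equation}
Likewise $f=-\pi(Q(\frac14)+Q(\frac34))$ is a primitive of
$d\rho_{\delta_2}(Z)$. As $T$ negates both $\delta_2$ and $f$, the lemma gives
$\rho_{\delta_2}(Z)\equiv f$. Both expressions are real. Since $Z_t=\frac14Z$,
the matrix with rows
$\pi^{-2}(\mathrm{Re}\,\rho_{\delta_i}(Z_t),\Pi_{\delta_i})$ is exactly the one
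in Theorem B. Its determinant is the volume \eqref{evol}, up to $\QQ^\times$.
\end{proof}

\subsection{Integral models}
The cycle $Z$ is the boundary of the graph of squaring $C^3\to\square^3$,
placed on $\{0\}\times\partial C^3$. This description does not involve $\tau$,
and it makes sense over $\ZZ$.

\begin{proof}[Proof of Theorem \textup{B(b)}]
Let $\tau\in\QQ^\times$, and let $\fy$ be the closure of $Y_\tau^+$ in
$(\Af^1\times C^3)_\ZZ$. It contains $\{0\}\times\partial C^3_\ZZ$. So the
description above extends $Z$ to a precycle on $\fy$ with zero boundary, whose
components are finite over $\square^2_\ZZ$. By finiteness, this is also a
higher Chow cycle on any integral model of $X_\tau$ containing $\fy$ as an open
subscheme.

To find such a model, spread $X_\tau$ out to a projective flat scheme over some
$\ZZ[1/N]$ containing $\fy[1/N]$ as an open subscheme, and glue $\fy$ to it
along $\fy[1/N]$. The result is flat, separated and of finite type over $\ZZ$,
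with generic fiber $X_\tau$. By Nagata's theorem it is open in a proper
$\ZZ$-scheme, and we take its closure there.
\end{proof}

\begin{rem}\label{rB}
Theorem B holds on any smooth projective compactification of $Y_\tau^+$. The
construction of $Z$ and the proof of (b) apply as they stand.
Proposition \ref{pB} holds on a compactification dominating both the given one
and $X_\tau$, and descends by push-forward.

This covers the resolved fiber product of \cite[\S10.1]{GK}. In the notation
used there, the substitution $y_1=-x_0h(x_1)$, $y_2=-x_3$ turns
$\phi^{(1)}\phi^{(2)}$ into $\phi_B$. The two elliptic surfaces over the
$s$-line contain the affine open sets $v(1-v)=-s\,h(x_1)$ and
$s=-\tau h(x_2)h(x_3)$, whose fiber product is $Y^+_\tau$. In these coordinates
the cup product of \cite{GK} lies on two faces of our cube, and its correction
term on the other four.
\end{rem}

\appendix
\section{Integrality on regular models}\label{app}

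Following Scholl, call a class in $\CH^p(X,r)$ \emph{integral} if its pullback
comes from $K_r(\fx')_\QQ$ for some regular projective flat $\ZZ$-scheme $\fx'$
whose generic fiber is an alteration of $X$. The condition does not depend on
$\fx'$ \cite[\S1]{Sc}. So it is the usual one whenever $X$ itself has a regular
model.

\begin{prop}\label{pint}
The classes of Theorem \textup{A(b)} are integral. The class $Z_t$ is integral
if $64\tau\in\ZZ$, and in particular for $t=n^2/4^k$ with $k\le6$.
\end{prop}
\begin{proof}
By \cite[Thm.~8.2]{dJ} we can choose $\fx'$ so that the functions $x_i$,
$g(x_i)$ and $v$ extend to morphisms to $\PP^1_\ZZ$. If $S$ is regular, the
structure sheaf of a graph in $S\times\square^r$ which misses all faces defines
a class in the relative group
$K_0(S\times\square^r;\text{faces})\cong K_r(S)$. On the generic fiber, its
component of Adams weight $r$ is the class of the graph in $\CH^r(S_\QQ,r)$
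\cite{Le}. By \eqref{efaces}, this settles $\xi_t$ and $\fz_t$.

For $Z$, take $S=\fx'\sm v^{-1}\{0,1\}$. If $64\tau\in\ZZ$, then
$64\tau/(v(1-v))$ is regular on $S$. So by \eqref{eYplus} the graph of
$(g_1^2,g_2^2,g_3^2)$ misses all faces, and gives a class in $K_3(S)$. Take its
Mayer--Vietoris boundary in $K_2(\fx')$ for the cover
$\{v\ne0\}\cup\{v\ne1\}$. By construction $\pm Z$ is the corresponding
Mayer--Vietoris boundary of $\Lambda$, so the component of weight $3$ extends
the pullback of $\pm Z$.
\end{proof}

This includes the six values $t=\frac1{16},\frac14,1,9,25,49$ at which
\cite{GK} finds numerically a rational ratio with the $L$-value. The argument
given in \cite[\S10.2]{GK} for arbitrary $k$ is that a boundary with even
multiplicities vanishes on reduction modulo $2$. But multiplicities are not
affected by the characteristic of the base, and some bound on $k$ is in fact
needed. We do not determine the best one.

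\begin{prop}\label{pnot}
Let $p$ be a prime. If $\tau\in\QQ$ and $|\tau|_p$ is sufficiently large, then
$Z_t$ is not integral.
\end{prop}
\begin{proof}
Fix a prime $\ell\ne p$. Being characterized by its monodromy at $0$, the
summand $M$ has an $\ell$-adic realization $M_\ell$ on $U_\QQ$. The cycles $Z$
are the fibers of one cycle on $\X$, whose \'etale class gives an extension of
lisse sheaves
\[
0\to M_\ell(3)\to\E\to\QQ_\ell\to0 .
\]
Its geometric monodromy is dual to that of the pairs $(\gamma,\text{a branch of
}\rho_\gamma)$. Let $N$ be the logarithm of the unipotent part of the monodromy
$T$ at $\infty$. By \eqref{erho1} and \eqref{eQ}, $(T-1)^2$ sends a branch of
$\rho_{\delta_1'}$ to a nonzero constant, so $N^2\ne0$ on $\E$. On $M_\ell$,
the operator $T$ has two generalized eigenspaces of dimension $2$, with
eigenvalues $\pm1$. The decomposition group at $\infty$ preserves each of them,
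as it conjugates $T$ to powers $T^u$ with $u\in\hat\ZZ^\times$.

Choose a finite extension $K/\QQ_p$ and a finite \'etale cover $U'\to U_K$ on
which $\E$ has pro-$\ell$ monodromy, with a $K$-rational puncture above
$\infty$. Let $O$ be the ring of integers in the completed maximal unramified
extension of $K$. A small disk about the puncture, with coordinate $y$, gives a
morphism $\Spec O[[y]][\frac1{py}]\to U'$. By Abhyankar's lemma, the pro-$\ell$
fundamental group of this scheme is $\ZZ_\ell^2$, corresponding to roots of a
uniformizer of $O$ and of $y$. The Galois group of $O[\frac1p]((y))$ surjects
onto it. So the logarithms $N_0,N_1$ of the two generators on $\E$ preserve the
two eigenspaces above. Moreover $N_1$ is a nonzero multiple of $N$.

If $|\tau|_p$ is large, then $\tau$ lies under a point of the disk at which $y$
has large valuation $m$. An open subgroup of inertia at $p$ then acts on
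$\E_\tau$ through a one-parameter group with logarithm $N_\tau=N_0+mN_1$. This
is nilpotent by Grothendieck's monodromy theorem. As it preserves both
$2$-dimensional eigenspaces, $N_\tau^2=0$ on $M_\ell$. But on $\E$, the square
$N_\tau^2$ is a polynomial in $m$ with leading coefficient $N_1^2\ne0$. So for
large $m$ the extension $\E_\tau$ does not split over inertia.

On the other hand, suppose that $Z$ is integral. The Chern class of its
extension is then a Frobenius-invariant element of
\[
H^4(\fx'\otimes\ZZ_p^{\mathrm{nr}},\QQ_\ell(3))
=H^4(\fx'\otimes\bar{\mathbb F}_p,\QQ_\ell(3)).
\]
This space has weights $\le-2$ by \cite[\S3.3]{De2}, so the class vanishes.
Hence $\E_\tau$ splits over inertia, a contradiction.
\end{proof}

This proof uses only the monodromy of the regulator periods. It therefore
applies to any family of cycles over $\QQ$ which has these periods.

\end{document}
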